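\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,amsfonts,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\lv}{\mathfrak{l}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\zz}{\mathfrak{z}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ga}{\gamma}
\newcommand{\eps}{\varepsilon}
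\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\res}{res}

\begin{document}

\title[Lax operator algebras in arbitrary position]
{Lax operator algebras in arbitrary position and their least width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Almost graded structures on Lax operator algebras of genus $g\ge2$ are constructed with no general position assumption on the marked points or on the Tyurin data. Their least possible width is found when there are at least as many incoming as outgoing points. For two points it is $g$ or $g+1$, according to a parity condition which always holds for $G_2$.
\end{abstract}
\keywords{Current algebra, Lax operator algebra, almost graded structure, adjoint bundle, theta characteristic}
\maketitle
\tableofcontents

\section{Introduction}

Lax operator algebras were defined by Krichever and Sheinman \cite{KS}, following \cite{Kr}. Their elements are meromorphic functions on a Riemann surface of genus $g$ with values in a Lie algebra $\g$. These functions have arbitrary poles at $N$ incoming and $M$ outgoing points, and poles of a prescribed form at the Tyurin points. The case $\g=G_2$ was treated in \cite{Sh1}, and that of any semisimple $\g$ in \cite{Sh2}. A survey is given in \cite{Sh3}.

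The main structural statement about such an algebra $\cL$ is that it is almost graded in the sense of \cite{KN}:
\begin{equation}\label{E:ag}
 \dim\cL_m=N\dim\g,\qquad \cL=\bigoplus_{m\in\Z}\cL_m,\qquad
 [\cL_k,\cL_l]\subseteq\bigoplus_{m=k+l}^{k+l+S}\cL_m .
\end{equation}
We call the least such $S$ the \emph{width}. In \cite{KS,Sh1,Sh2}, \eqref{E:ag} is stated with $S=g$. The dimension is obtained there by counting relations at the Tyurin points. This requires general position, and the independence of the relations is not proved. For special Tyurin data the statement is false for the subspaces used there (Section~\ref{S:remarks}). Schlichenmaier \cite{Sch} obtains \eqref{E:ag} for the classical Lie algebras with an unspecified constant $S$, and $S$ is also left unspecified in \cite{Sh3}.

Here we remove the general position assumptions and determine the best constant. Let $g\ge2$ and $M\le N$. For every simple $\g$, every position of the marked points and all Tyurin data, the least width of an almost graded structure compatible with the orders at the marked points is
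\[
 S_0=1+\left\lceil\frac{g-1}{N}\right\rceil,
\]
except in explicitly described cases involving theta characteristics, where it is $S_0+1$. There are no exceptions when the rank of $\g$ is even, in particular for $G_2$. The result includes the Krichever--Novikov current algebras, which have no Tyurin points.

In Section~\ref{S:bundles} we describe Lax operator algebras by means of adjoint bundles and state our main tool, Theorem~\ref{T:van}. It gives the cohomology of a general adjoint bundle twisted by \emph{any} fixed line bundle of degree $g-1$. The closest result we know is due to Hitchin \cite{Hi}, who treats $\mathfrak{sl}(n)$ and a theta characteristic by means of smooth spectral curves. Twists by effective divisors of small degree are considered in \cite{BGM} and \cite[Lemma 7.1]{Fr}, and the Pfaffians attached to the adjoint representation in \cite{BM}.

In Section~\ref{S:almgrad} we construct the almost graded structures (Theorem~\ref{T:main}) and find the least width (Theorem~\ref{T:width}). We also show that the original subspaces of \cite{Sh1} satisfy \eqref{E:ag} for every position of the incoming and outgoing points, given at least $2g$ very general Tyurin points and parameters (Theorem~\ref{T:generic}).

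In Section~\ref{S:central} we list all central extensions of $\cL$, almost graded or not. This part is a short deduction from theorems of Drinfeld--Simpson and Kassel.

Section~\ref{S:remarks} contains examples and the cases left open. The longer proofs are placed in the appendices.

\section{Lax operator algebras and adjoint bundles}\label{S:bundles}

Let $\g$ be a simple complex Lie algebra of rank $r$, with Cartan subalgebra $\h$, Weyl group $W$, Killing form $\langle\cdot,\cdot\rangle$ and adjoint group $G$. Denote by $2\rho$ the sum of the positive roots. Let $\Sigma$ be a compact Riemann surface of genus $g\ge2$ with canonical bundle $\cK$. Let $\Pi=\{P_1,\dots,P_N,Q_1,\dots,Q_M\}$ be a set of distinct points of $\Sigma$, where $N,M\ge1$.

Let $z$ be a local coordinate at a point of $\Sigma$. A \emph{Tyurin lattice} at this point is a subalgebra
\[
 \Lambda=\Ad(\varphi)\,\g[[z]]\subset\g((z)),\qquad \varphi\in G(\C((z))).
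\]
For example, let $h\in\g$ be a \emph{grading element}, that is, let $\ad h$ be semisimple with integer eigenvalues. The largest eigenvalue is called the depth. If $\g_q$ are the eigenspaces, then
\[
 \Lambda_h=\Ad(z^h)\,\g[[z]]=\Big\{\sum_p L_pz^p\ \Big|\ L_p\in\bigoplus_{q\le p}\g_q\Big\}.
\]
By the Cartan decomposition, every Tyurin lattice is conjugate under $G(\C[[z]])$ to some $\Lambda_h$ with $h\in\h$. We call $h$, which is defined up to $W$, its \emph{type}.

By \emph{Tyurin data} we mean distinct points $\ga_1,\dots,\ga_K\notin\Pi$, $K\ge0$, with a Tyurin lattice at each of them. The \emph{Lax operator algebra} $\cL$ consists of the meromorphic functions $\Sigma\to\g$ which are holomorphic outside $\Pi$ and the $\ga_s$, and whose expansion at each $\ga_s$ lies in the given lattice. The algebras of \cite{Sh2} correspond to the lattices $\Lambda_h$.

The algebras of \cite{Sh1} are obtained as follows. There $G_2=\mathfrak{sl}(3)\oplus\C^3\oplus(\C^3)^*$, and each $\ga_s$ carries nonzero vectors $\alpha_1,\alpha_2\in\C^3$ with $\alpha_1^t\alpha_2=0$. Up to the action of $SL(3)$ and scaling, they are the first two basis vectors. Take $h=\operatorname{diag}(-1,1,0)\in\mathfrak{sl}(3)$. The matrix unit $E_{ij}$ has degree $h_{ii}-h_{jj}$, and the coordinates in $\C^3$ and $(\C^3)^*$ have degrees $(-1,1,0)$ and $(1,-1,0)$. Hence the conditions of \cite{Sh1} on $L_{-2},L_{-1},L_0,L_1$ say exactly that $L\in\Lambda_h$; compare \cite[\S4]{Sh2}.

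Suppose Tyurin lattices are given at finitely many points. The local meromorphic functions which lie in these lattices and are holomorphic elsewhere form the adjoint bundle $\cE$ of a principal $G$-bundle; compare \cite{Kr,Sh4}. The Killing form is nondegenerate on every fibre, so $\deg\cE=0$. If $\xi$ is a line bundle of degree $g-1$, then $\chi(\cE\otimes\xi)=0$. Thus $\cE\otimes\xi$ is acyclic as soon as it has no sections.

A \emph{theta characteristic} is a line bundle $\kappa$ with $\kappa^2\cong\cK$. By Mumford's theorem \cite{Mu}, $h^0$ is constant modulo $2$ in any connected family of vector bundles with a nondegenerate $\cK$-valued quadratic form. This applies to $\cE\otimes\kappa$.

\begin{lemma}\label{L:parity}
Let $\cE$ be defined by lattices of types $h_s$, and put $\eps=\sum_s2\rho(h_s)$. Then $h^0(\cE\otimes\kappa)\equiv r\,h^0(\kappa)+\eps\pmod 2$ for every theta characteristic $\kappa$.
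\end{lemma}

\begin{proof}
The lattices of a given type form a connected family, so we may assume that they are the $\Lambda_{h_s}$ with $h_s\in\h$. If they are placed at the points $\ga_s$, then
\begin{equation}\label{E:split}
 \cE=(\h\otimes\cO)\oplus\bigoplus_\alpha\cO(-D_\alpha),\qquad D_\alpha=\sum_s\alpha(h_s)\ga_s ,
\end{equation}
where $\alpha$ runs over the roots. It remains to use $h^0(\kappa(D))-h^0(\kappa(-D))=\deg D$ for $D=D_\alpha$, $\alpha>0$.
\end{proof}

Consider an algebraic family of principal $G$-bundles on $\Sigma$ over a smooth irreducible variety $T$, with adjoint bundles $\cE_t$. We call it \emph{complete} if the Kodaira--Spencer map to $H^1(\cE_t)$ is surjective at some $t\in T$, and hence on a dense open subset. An infinitesimal motion of a lattice $\Lambda$ by $u\in\g((z))$ has as its Kodaira--Spencer class, up to sign, the image of $u$ under $\g((z))/\Lambda\to H^1(\cE)$. The Serre pairing of this class with $\phi\in H^0(\cE\otimes\cK)$ is $\res\langle u,\phi\rangle$.

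\begin{theorem}\label{T:van}
Let $(\cE_t)_{t\in T}$ be a complete family, and let $\xi$ be any line bundle of degree $g-1$. For all $t$ in a dense open subset of $T$ the following holds.
\begin{itemize}
\item[$1^\circ$] If $\xi^2\not\cong\cK$, then $h^0(\cE_t\otimes\xi)=0$.
\item[$2^\circ$] If $\xi^2\cong\cK$, then $h^0(\cE_t\otimes\xi)\le1$.
\end{itemize}
\end{theorem}

In case $2^\circ$ the value is therefore determined by Lemma~\ref{L:parity}.

The theorem is proved in Appendix~\ref{S:A} by counting the deformations of a pair consisting of $\cE_t$ and a section of $\cE_t\otimes\xi$. The section may a priori have any Jordan type. We bound the number of parameters in its invariant polynomials. We then show that the deformations which fix these polynomials are isotropic for a certain symplectic form, and so fill at most half of the available space.

\section{Almost graded structure}\label{S:almgrad}

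Put $P=P_1+\dots+P_N$. As in \cite{Sh1,Sh2}, fix a sequence of divisors
\[
 Q(m)=\sum_{j=1}^Mq_j(m)Q_j,\qquad \deg Q(m)=N(m+1)+g-1,\qquad m\in\Z,
\]
where each $q_j:\Z\to\Z$ is nondecreasing and $q_j(m)-a_jm$ is bounded for some $a_j>0$. Let $S(Q)$ be the least integer $S$ such that $Q(k)+Q(l)\le Q(k+l+S)$ for all $k,l$. For $N=M=1$ we have $Q(m)=(m+g)Q_1$ and $S(Q)=g$. The line bundles
\[
 \xi_m=\cO\big(Q(m)-(m+1)P\big)
\]
have degree $g-1$.

We call the sequence $Q(m)$ \emph{unobstructed} if there is a grading element $h\in\h$ such that, with $\eps=2\rho(h)$,
\begin{equation}\label{E:par}
 r\,h^0(\xi_m)+\eps\ \text{ is even whenever $\xi_m$ is a theta characteristic.}
\end{equation}
This condition does not involve the Tyurin data. It holds with $h=0$ if $r$ is even, and also if no $\xi_m$ is an odd theta characteristic.

For a Tyurin lattice $\Lambda$ at $Q_1$, let $\cL_m^\Lambda$ be the space of all $L\in\cL$ such that
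\[
 \ord_{P_i}L\ge m\ \ (1\le i\le N),\qquad \ord_{Q_j}L\ge-q_j(m)\ \ (j>1),\qquad z^{q_1(m)}L\in\Lambda\ \text{ at }Q_1 .
\]
The subspaces of \cite{KS,Sh1,Sh2} correspond to $\Lambda=\g[[z]]$. Another choice of $\Lambda$ changes only the way the order at $Q_1$ is measured, and changes it by a bounded amount.

\begin{theorem}\label{T:main}
Let the points of $\Pi$ and the Tyurin data be arbitrary, and let $Q(m)$ be unobstructed. Then there is a Tyurin lattice $\Lambda$ at $Q_1$ such that the subspaces $\cL_m=\cL_m^\Lambda$ have the following properties.
\begin{itemize}
\item[$1^\circ$] $\dim\cL_m=N\dim\g$ for every $m\in\Z$.
\item[$2^\circ$] $\cL=\bigoplus_{m\in\Z}\cL_m$.
\item[$3^\circ$] $[\cL_k,\cL_l]\subseteq\bigoplus_{m=k+l}^{k+l+S(Q)}\cL_m$.
\end{itemize}
If $Q(m)$ is obstructed, then $2^\circ$ fails for every $\Lambda$.
\end{theorem}

The proof uses two lemmas.

\begin{lemma}\label{L:split}
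Let $\cE_m$, $m\in\Z$, be an increasing sequence of vector bundles whose sections are the local $\g$-valued meromorphic functions satisfying the conditions at the $\ga_s$, some lattice conditions at the $Q_j$, and holomorphic elsewhere. Assume that every pole at the $Q_j$ is allowed for large $m$, and that all $\cE_m(-(m+1)P)$ are acyclic. Put $\cL_m=H^0(\cE_m(-mP))$. Then
\[
 \dim\cL_m=N\dim\g,\qquad H^0(\cE_n(-mP))=\cL_m\oplus\dots\oplus\cL_n\quad(m\le n).
\]
If moreover $[\cE_k,\cE_l]\subseteq\cE_{k+l+S}$ for all $k,l$, with $S\ge0$, then \eqref{E:ag} holds.
\end{lemma}

\begin{proof}
Write $V(m,n)=H^0(\cE_n(-mP))$. For $m\le n+1$ the sheaf $\cE_n(-mP)$ contains the acyclic sheaf $\cE_n(-(n+1)P)$ with a quotient of length $(n+1-m)N\dim\g$. So this number is $\dim V(m,n)$. Since $V(m,n-1)\cap V(n,n)=V(n,n-1)=0$, we get $V(m,n)=V(m,n-1)\oplus\cL_n$. The decomposition of $V(m,n)$ follows by induction. Finally, the $V(m,n)$ exhaust $\cL$, and $[\cL_k,\cL_l]\subseteq V(k+l,k+l+S)$.
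\end{proof}

\begin{lemma}\label{L:lattice}
Let $\Xi$ be a countable set of line bundles of degree $g-1$, and let $\eps=2\rho(h)$ for a grading element $h\in\h$. There is a Tyurin lattice $\Lambda$ at $Q_1$ such that the bundle $\cE$ defined by $\Lambda$ and the Tyurin data has the following property for every $\xi\in\Xi$. If $\xi$ is not a theta characteristic, then $h^0(\cE\otimes\xi)=0$. If it is, then $h^0(\cE\otimes\xi)\in\{0,1\}$ is the residue of $r\,h^0(\xi)+\eps$ modulo $2$.
\end{lemma}

\begin{proof}
Start with a lattice $\Lambda_0$ at $Q_1$ of type $h-\sum_sh_s$, where $h_s\in\h$ are the types at the $\ga_s$. Let $\cE_0$ be the resulting bundle, and identify $\Lambda_0$ with $\g[[z]]$. Since $\Sigma\setminus Q_1$ is affine, the principal parts at $Q_1$ span $H^1(\cE_0)$. Since $\g$ is spanned by nilpotent elements, finitely many $u_i=z^{-n_i}X_i$ with nilpotent $X_i$ span $H^1(\cE_0)$. Therefore the lattices
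\[
 \Lambda_t=\Ad\big(\exp(t_1u_1)\cdots\exp(t_nu_n)\big)\Lambda_0,\qquad t\in\C^n,
\]
define a complete family. By Theorem~\ref{T:van}, Lemma~\ref{L:parity} and Mumford's theorem, the required property of each $\xi$ holds on a dense open subset of $\C^n$. Countably many such subsets have a common point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Apply Lemma~\ref{L:lattice} with $\Xi=\{\xi_m\}$ and with $\eps$ from \eqref{E:par}. Then all $\cE\otimes\xi_m$ are acyclic, and Lemma~\ref{L:split} with $\cE_m=\cE(Q(m))$ gives $1^\circ$--$3^\circ$. Conversely, for any $\Lambda$ we have $H^0(\cE\otimes\xi_m)\subseteq\cL_m^\Lambda\cap\cL_{m+1}^\Lambda$. So $2^\circ$ forces these spaces to vanish, and Lemma~\ref{L:parity} gives \eqref{E:par}.
\end{proof}

We now compare these structures with all others. Call a structure \eqref{E:ag} \emph{regular} if the elements of $\cL_m$ have order at least $m$ at every $P_i$, and the poles at the $Q_j$ of the elements of $\bigoplus_{m\le0}\cL_m$ have bounded order. The structures of Theorem~\ref{T:main} are regular.

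\begin{theorem}\label{T:width}
Let the points of $\Pi$ and the Tyurin data be arbitrary, and put $S_0=1+\lceil(g-1)/N\rceil$.
\begin{itemize}
\item[$1^\circ$] Every regular structure on $\cL$ has width at least $S_0$.
\item[$2^\circ$] Let $M\le N$. Suppose that $N$ divides $g-1$ and that all the sequences
\begin{equation}\label{E:extreme}
 Q(m)=(m+S_0)\sum_ja_jQ_j,\qquad a_j\in\Z_{>0},\quad\sum_ja_j=N,
\end{equation}
are obstructed. Then the least width of a regular structure is $S_0+1$. In all other cases with $M\le N$ it is $S_0$.
\end{itemize}
\end{theorem}

The proof is given in Appendix~\ref{S:B}. For $G_2$ and $M\le N$ the least width is thus always $S_0$. It equals $g$ when $N=1$, and it is smaller than $g$ when $N\ge2$ and $g\ge3$.

The next theorem gives conditions under which no change at $Q_1$ is needed. The words \emph{very general} mean outside a countable union of proper subvarieties.

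\begin{theorem}\label{T:generic}
Let the points of $\Pi$ and the sequence $Q(m)$ be arbitrary, and take $\Lambda=\g[[z]]$.
\begin{itemize}
\item[$1^\circ$] Let $\g=G_2$ and $K\ge2g$. For very general Tyurin data $(\ga_s,\alpha_{1,s},\alpha_{2,s})$ in the sense of \cite{Sh1}, assertions $1^\circ$--$3^\circ$ of Theorem~\ref{T:main} hold.
\item[$2^\circ$] For every $\g$, $g$ and $k$ there is a number $K_0$ with the following property. Let $h_1,\dots,h_K\in\h$, $K\ge K_0$, be nonzero grading elements of depth at most $k$. For very general $\ga_s\in\Sigma$ and $x_s\in G$, and the lattices $\Ad(x_s)\Lambda_{h_s}$, the same assertions hold if and only if \eqref{E:par} holds with $\eps=\sum_s2\rho(h_s)$.
\end{itemize}
\end{theorem}

The proof is given in Appendix~\ref{S:C}.

\section{Central extensions}\label{S:central}

Fix an almost graded structure given by Theorem~\ref{T:main}. A $2$-cocycle is \emph{local} if it vanishes on $\cL_k\times\cL_l$ whenever $|k+l|$ is large enough. Local cocycles are classified in \cite{SS,Sch,Sh2}. The following theorem describes all cocycles and recovers that classification. Let $\cA$ be the algebra of meromorphic functions on $\Sigma$ which are holomorphic outside $\Pi$.

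\begin{theorem}\label{T:central}
Let the points of $\Pi$ and the Tyurin data be arbitrary.
\begin{itemize}
\item[$1^\circ$] There is a meromorphic map $\psi:\Sigma\to G$, holomorphic outside $Q_1$ and the $\ga_s$, such that $\cL=\Ad(\psi)(\g\otimes\cA)$.
\item[$2^\circ$] Put $\omega=d\psi\,\psi^{-1}$. The map sending a cycle $c$ to
\[
 \eta_c(L,L')=\oint_c\langle L,dL'-[\omega,L']\rangle
\]
is an isomorphism $H_1(\Sigma\setminus\Pi,\C)\to H^2(\cL,\C)$. In particular, $\dim H^2(\cL,\C)=2g+N+M-1$.
\item[$3^\circ$] The class of $\eta_c$ contains a local cocycle if and only if $c$ is a multiple of the sum of small circles around $P_1,\dots,P_N$.
\end{itemize}
\end{theorem}

Assertions $1^\circ$ and $2^\circ$ do not involve the almost graded structure.

\begin{proof}
A principal bundle with semisimple structure group on $\Sigma$ is algebraically trivial on the complement of a point \cite[Theorem 3]{DS}. A trivialization over $\Sigma\setminus Q_1$ of the bundle defined by the Tyurin data gives $1^\circ$.

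For $L=\Ad(\psi)X$ and $L'=\Ad(\psi)X'$ the integrand in $2^\circ$ equals $\langle X,dX'\rangle$. By \cite{Ka}, this form defines the universal central extension of $\g\otimes\cA$, with centre $\Omega^1_\cA/d\cA$. The latter space is $H^1(\Sigma\setminus\Pi,\C)$ by the algebraic de Rham theorem. This proves $2^\circ$.

Let $c$ be the sum of the circles around the $P_i$. It is homologous to minus the sum of the circles around the $Q_j$. For $L\in\cL_k$ and $L'\in\cL_l$ the form $\langle X,dX'\rangle$ is holomorphic at the $P_i$ if $k+l\gg0$, and at the $Q_j$ if $k+l\ll0$. Hence $\eta_c$ is local.

Conversely, let $\eta$ be local and cohomologous to $\eta_c$. Take $Y\in\g$ with $\langle Y,Y\rangle=1$ and $f,f'\in\cA$. The elements $\Ad(\psi)Yf$ and $\Ad(\psi)Yf'$ commute, so the value of $\eta$ on them is $\oint_cf\,df'$. By locality and Lemma~\ref{L:split}, it vanishes if $f'$ is holomorphic at the $P_i$ and $f$ has zeros of sufficiently high order there. Such forms $f\,df'$ span all forms which have poles only at the $Q_j$ and vanish to that order at the $P_i$. These represent every class in $H^1(\Sigma\setminus\{Q_j\},\C)$. So $c$ is a combination of circles around the $P_i$. In the same way it is a combination of circles around the $Q_j$. The only relation between all these circles is that their sum is zero, and $3^\circ$ follows.
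\end{proof}

\section{Concluding remarks}\label{S:remarks}

1) Theorem~\ref{T:generic} needs some hypothesis on the Tyurin data. Let $N=M=1$, $\Lambda=\g[[z]]$, and let the lattices be of the form $\Lambda_h$. A constant function which lies in all of them belongs to $\cL_{-1}\cap\cL_0$. Nonzero constants of this kind exist whenever $K\le2$, because two parabolic subalgebras share a Cartan subalgebra. They also exist for every $K$ if the same $h$ is used at all the $\ga_s$. Theorem~\ref{T:main} covers these cases as well.

2) The value $S_0+1$ does occur. Let $\g=\mathfrak{sp}(6)$, $g=2$, $N=M=1$, and let $Q_1$ be a Weierstrass point. Then $\xi_{-1}=\cO(Q_1)$ is an odd theta characteristic, $r=3$, and $2\rho(h)$ is even for every grading element $h$. So the least width is $3$, whatever $P_1$ and the Tyurin data are. For $G_2$ and the same points it is $2$.

3) The Tyurin data of \cite{Sh1} reduce the structure group from $G_2$ to $SL(3)$. They depend on $4K$ parameters, $8$ of which are absorbed by conjugation. Appendix~\ref{S:C} shows that they give a complete family of $SL(3)$-bundles for $K\ge2g$. The equality $4\cdot2g-8=8(g-1)$ shows that fewer points cannot give a complete family.

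4) For $M>N$, Theorem~\ref{T:main} and the lower bound $S_0$ remain valid, but we have not determined the least width. We have not treated genus $0$ and $1$.

\appendix

\section{Proof of Theorem~\ref{T:van}}\label{S:A}

Let $d$ be the generic value of $h^0(\cE_t\otimes\xi)$. We shall prove that $d\le h^1(\xi^2)$. This suffices, since $h^1(\xi^2)$ is $1$ if $\xi^2\cong\cK$ and $0$ otherwise.

\subsection{Deformations of the generic section}
Let $\kk_T$ be an algebraic closure of $\C(T)$. Let $\cE$ be the generic member of the family, a bundle on $\Sigma$ over $\kk_T$, and let $\sigma_1,\dots,\sigma_d$ be a basis of $H^0(\cE\otimes\xi)$. Adjoin indeterminates $w_1,\dots,w_d$, and let $\kk$ be an algebraic closure of $\kk_T(w_1,\dots,w_d)$. From now on we work on the curve $\Sigma_\kk$, with function field $F=\kk(\Sigma)$, and with the section $\sigma=\sum w_i\sigma_i$.

Consider the complex
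\[
 \mathcal C=\big[\cE\to\cE\otimes\xi\big],\qquad X\mapsto[X,\sigma],
\]
in degrees $0$ and $1$. Let $\cZ$ be its kernel and $\cQ$ its cokernel. The rank of $\cZ$ is $\dim\g-2\nu$, where $2\nu$ is the dimension of the adjoint orbit of $\sigma$ over an algebraic closure $\overline F$.

Let $\cD$ be the $\kk$-vector space of derivations of $\kk$ over $\C$. Each $\partial\in\cD$ acts on the structure sheaf of $\Sigma_\kk$ and on $\xi$, both of which are defined over $\C$. The principal bundle is Zariski locally trivial \cite[Theorem 2]{DS}. Choose trivializations, defined over $\kk_T$, on open sets $U_i$. Let $\partial_i$ be the coordinatewise action of $\partial$ in the $i$-th trivialization.

The difference $\partial_i-\partial_j$ is an $\cO$-linear derivation of $\cE$. So it equals $\ad u_{ij}$, where $(u_{ij})$ represents the Kodaira--Spencer class of $\partial$. Since $\partial_i\sigma-\partial_j\sigma=[u_{ij},\sigma]$, the collection $(u_{ij},\partial_i\sigma)$ defines a linear map $\cD\to\HH^1(\mathcal C)$.

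There are exact sequences
\begin{gather*}
 0\to H^0(\cZ)\to H^0(\cE)\to H^0(\cE\otimes\xi)\to\HH^1(\mathcal C)\to H^1(\cE),\\
 0\to H^1(\cZ)\to\HH^1(\mathcal C)\to H^0(\cQ)\to0 .
\end{gather*}
By completeness, $\cD\to H^1(\cE)$ is surjective. The derivations vanishing on $\kk_T$ have $u_{ij}=0$, and $\partial_i\sigma$ runs over all of $H^0(\cE\otimes\xi)$ for them. Hence both $\cD\to\HH^1(\mathcal C)$ and $\HH^1(\mathcal C)\to H^1(\cE)$ are surjective. It follows that the map
\[
 \delta:\cD\to H^0(\cQ),\qquad\partial\mapsto(\partial_i\sigma),
\]
is surjective, and that
\begin{equation}\label{E:Q}
 h^0(\cQ)=d-\chi(\cE)+\chi(\cZ)=d+\deg\cZ+2\nu(g-1).
\end{equation}

Let $\cZ^\perp\subset\cE$ be the orthogonal complement of $\cZ$. By invariance of the Killing form, the torsion subsheaf of $\cQ$ is $\cT=(\cZ^\perp\otimes\xi)/[\cE,\sigma]$. We have $\cE/\cZ^\perp\cong\cZ^*$ and $[\cE,\sigma]\cong\cE/\cZ$. So $\deg\cZ^\perp=\deg\cZ$ and $\deg[\cE,\sigma]=-\deg\cZ$, whence
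\begin{equation}\label{E:T}
 h^0(\cT)=2\deg\cZ+2\nu(g-1).
\end{equation}

\subsection{The number of parameters in the eigenvalues}
Trivialize $\xi$ over $\C(\Sigma)$ and $\cE$ over $F$, so that $\sigma\in\g(F)$. Over $\overline F$ the element $\sigma$ is conjugate to $y+e$, where $y\in\h(\overline F)$ and $e$ is a nilpotent element of the centralizer $\lv$ of $y$. The Levi subalgebra $\lv$ is defined over $\C$. So are its nilpotent orbits, and we take $e\in\lv(\C)$.

\begin{lemma}\label{L:base}
There is an algebraically closed field $\kk_0$, $\C\subseteq\kk_0\subseteq\kk$, of transcendence degree at most $\nu(g-1)+h^1(\xi^2)$ over $\C$, such that the coordinates of $y$ are algebraic over $\kk_0(\Sigma)$.
\end{lemma}

\begin{proof}
Let $p_1,\dots,p_r$ be basic invariant polynomials of $\g$, of degrees $d_1,\dots,d_r$. Since $\g$ is simple, one degree equals $2$ and the others are at least $3$.

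Let $\zz$ be the centre of $\lv$, with linear coordinates $\zeta_1,\dots,\zeta_n$. The invariants on $\h$ of the Weyl group of $\lv$ are freely generated by the $\zeta_j$ and by homogeneous polynomials $f_1,\dots,f_{r-n}$ on $\h\cap[\lv,\lv]$. For any finite reflection group, the Jacobian of the basic invariants is a nonzero constant times the product of the positive roots. By the chain rule,
\[
 \frac{\partial(p_1,\dots,p_r)}{\partial(\zeta_1,\dots,\zeta_n,f_1,\dots,f_{r-n})}=\mathrm{const}\prod_{\alpha>0,\ \alpha(y)\ne0}\alpha .
\]
The right side does not vanish at $y$. Its degree is $\frac12(\dim\g-\dim\lv)\le\nu$.

Expand the determinant along the first $n$ columns. We find a set $I$ of $n$ indices such that the minor $\Delta=\det(\partial p_i/\partial\zeta_j)_{i\in I}$ and its complementary minor are both nonzero at $y$. Both are homogeneous polynomials on $\h$, so
\[
 \sum_{i\in I}(d_i-1)=\deg\Delta\le\nu .
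\]
Since $y\in\zz(\overline F)$ and $\Delta(y)\ne0$, the point $y$ is an isolated solution in $\zz$ of the equations $p_i(y)=p_i(\sigma)$, $i\in I$. Its coordinates are therefore algebraic over the field generated by these $p_i(\sigma)$.

Now $p_i(\sigma)\in H^0(\Sigma,\xi^{d_i})\otimes_\C\kk$. Let $\kk_0$ be the algebraic closure of the field generated over $\C$ by the coordinates of the $p_i(\sigma)$, $i\in I$, in bases of these spaces defined over $\C$. Since $g\ge2$, we have $h^1(\xi^{d_i})=0$ for $d_i\ge3$. So the transcendence degree of $\kk_0$ is at most
\[
 \sum_{i\in I}h^0(\xi^{d_i})\le(g-1)\sum_{i\in I}(d_i-1)+h^1(\xi^2).\qedhere
\]
\end{proof}

Let $\cD_0\subseteq\cD$ be the subspace of derivations vanishing on $\kk_0$. Its codimension is the transcendence degree of $\kk_0$.

\subsection{Isotropy}
The use of a parabolic reduction in the next proof follows the idea of Ginzburg's proof that the global nilpotent cone is isotropic \cite{Gi}.

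\begin{lemma}\label{L:iso}
The space $\delta(\cD_0)$ is contained in $H^0(\cT)$, and its dimension is at most $\frac12h^0(\cT)$.
\end{lemma}

\begin{proof}
We first define a symplectic form on each stalk $\cT_x$. Near $x$ use one of the chosen trivializations of $\cE$, and a generator of $\xi$ defined over $\C$. Changing the generator multiplies $y$ by an element of $\C(\Sigma)$, which does not affect Lemma~\ref{L:base}. Let $\varpi$ be a generator of the canonical sheaf at $x$. Then $\sigma\in\g(\cO_x)$ and
\[
 \cT_x=\big(\g(\cO_x)\cap[\g(F),\sigma]\big)\big/[\g(\cO_x),\sigma].
\]
For $Y=[X,\sigma]$ and $Y'=[X',\sigma]$ in $\g(\cO_x)$ put
\[
 \Omega_x(Y,Y')=\res_x\langle X,Y'\rangle\varpi=\res_x\langle[X,X'],\sigma\rangle\varpi .
\]
This does not depend on the choice of $X$, since the centralizer of $\sigma$ is orthogonal to $Y'$. It is skew-symmetric and descends to $\cT_x$.

Suppose that $\Omega_x(Y,\cdot)=0$. Then $\langle X,\cZ_x^\perp\rangle\subseteq\cO_x$, because $\cZ_x^\perp$ is an $\cO_x$-module. This module is a direct summand of $\g(\cO_x)$, so $X$ differs from an element of $\g(\cO_x)$ by an element centralizing $\sigma$. Hence $Y=0$ in $\cT_x$, and $\Omega_x$ is nondegenerate.

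It is now enough to prove, for every $x$ and all $\partial,\partial'\in\cD_0$, that
\begin{equation}\label{E:iso}
 \partial\sigma\in[\g(F),\sigma],\qquad\Omega_x(\partial\sigma,\partial'\sigma)=0 .
\end{equation}

Choose a parabolic subalgebra $\lv\oplus\nn$ of $\g$ with Levi factor $\lv$. Let $\lv=\bigoplus_j\lv_j$ be the grading given by an $\mathfrak{sl}(2)$-triple of $e$, with $e\in\lv_2$. If $e=0$, take the trivial grading. Put
\[
 \p=\lv_{\ge0}\oplus\nn,\qquad\uu=\lv_{\ge2}\oplus\nn ,
\]
and let $\mathbf P\subseteq G$ be the parabolic subgroup with Lie algebra $\p$. Then $\uu$ is an ideal of $\p$, and $\langle\p,\uu\rangle=0$.

We have $[\lv_{\ge0},e]=\lv_{\ge2}$, and $\ad(y+e)$ is invertible on $\nn$. So $[\p,y+e]=\uu$. Every $\sigma'$ in the $\mathbf P$-orbit of $y+e$ therefore satisfies
\begin{equation}\label{E:orbit}
 \sigma'\in y+\uu,\qquad[\p,\sigma']=\uu .
\end{equation}
The centralizer of $y+e$ in $G$ is the centralizer of $e$ in the connected Levi subgroup with Lie algebra $\lv$. It preserves the filtration of $\lv$ by the $\lv_{\ge j}$ \cite[Ch.~3]{CM}, so it lies in $\mathbf P$.

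By Lemma~\ref{L:base}, the coordinates of $y$ are rational functions on a finite cover $\widetilde\Sigma$ of $\Sigma$ defined over $\kk_0$, which we take smooth and projective. Put $F'=\kk(\widetilde\Sigma)$. Let $\cO'$ be the local ring of a point $x'\in\widetilde\Sigma_\kk$ over $x$. Every $\partial\in\cD_0$ extends to $F'$, preserves $\cO'$, and kills $y$.

All elements of $G(\overline F)$ which conjugate $y+e$ to $\sigma$ define the same point of $G/\mathbf P$. This point is Galois invariant over $F'$, and hence $F'$-rational. Since $G/\mathbf P$ is projective, it extends to an $\cO'$-point. Since $G\to G/\mathbf P$ is Zariski locally trivial, this point lifts to some $\varphi\in G(\cO')$. Thus
\[
 \sigma=\Ad(\varphi)\sigma',
\]
where $\sigma'\in\g(\cO')$ satisfies \eqref{E:orbit}.

As $\partial y=0$, we get $\partial\sigma'\in\uu(\cO')$. So $\partial\sigma'=[X,\sigma']$ for some $X\in\p(F')$. With $v=(\partial\varphi)\varphi^{-1}\in\g(\cO')$ we obtain
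\[
 \partial\sigma=[v,\sigma]+\Ad(\varphi)\partial\sigma'=[v+\Ad(\varphi)X,\sigma].
\]
The solvability of a linear equation does not depend on the field, so the first part of \eqref{E:iso} follows.

Let $v'=(\partial'\varphi)\varphi^{-1}$. Up to the ramification index of $x'$, the number $\Omega_x(\partial\sigma,\partial'\sigma)$ is the residue at $x'$ of the product of $\varpi$ and the function
\[
 \langle v+\Ad(\varphi)X,\partial'\sigma\rangle
 =\langle v,\partial'\sigma\rangle-\langle\Ad(\varphi)\partial\sigma',v'\rangle+\langle X,\partial'\sigma'\rangle .
\]
The first two terms lie in $\cO'$. The third is zero because $\langle\p,\uu\rangle=0$. So the residue vanishes, and \eqref{E:iso} is proved.
\end{proof}

\subsection{End of the proof}
Since $\delta$ is surjective, Lemmas~\ref{L:base} and~\ref{L:iso} give
\[
 h^0(\cQ)\le\nu(g-1)+h^1(\xi^2)+\tfrac12h^0(\cT).
\]
Substituting \eqref{E:Q} and \eqref{E:T}, we get $d\le h^1(\xi^2)$. \qed

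\section{Proof of Theorem~\ref{T:width}}\label{S:B}

\subsection{The lower bound}
Take a regular structure of width $S$, and put $\cB_n=\bigoplus_{m\le n-S}\cL_m$. Then $[\cB_k,\cB_l]\subseteq\cB_{k+l}$. Let $\Lambda_{n,j}$ be the $\C[[z]]$-span of the expansions of $\cB_n$ at $Q_j$. It is finitely generated by regularity.

For large $t$, the space $\cB_n$ contains $(t+n-S+1)N\dim\g$ independent elements with poles of order at most $t$ at the $P_i$. If $\cB_n$ spanned a subspace of dimension $n'<\dim\g$ over $\C(\Sigma)$, the number of such elements would be at most $n'Nt+O(1)$. So the $\Lambda_{n,j}$ have full rank. Together with the Tyurin data they define a vector bundle $\cF_n$. Applying the Riemann--Roch theorem to $\cF_n(tP)$, we get
\begin{equation}\label{E:deg}
 \deg\cF_n\ge\big(nN+g-1-N(S-1)\big)\dim\g .
\end{equation}

Each $\Lambda_{0,j}$ is closed under the bracket, so the Killing form on it takes values in $\C[[z]]$. This gives an injection $\cF_0\to\cF_0^*$, and hence $\deg\cF_0\le0$. By \eqref{E:deg}, $N(S-1)\ge g-1$. This proves $1^\circ$.

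\subsection{The case of equality}
Suppose that $N(S-1)=g-1$. We show that one of the sequences \eqref{E:extreme} is unobstructed.

Now $\deg\cF_0=0$, so the Killing form of $\Lambda_{0,j}$ is nondegenerate modulo $z$. Semisimple Lie algebras have no nontrivial formal deformations, so $\Lambda_{0,j}\cong\g[[z]]$. Every $\C((z))$-linear automorphism of $\g((z))$ is the product of an element of $G(\C((z)))$ and a constant diagram automorphism. Hence $\Lambda_{0,j}$ is a Tyurin lattice.

By Burnside's theorem and Nakayama's lemma, the operators $\ad X$, $X\in\Lambda_{0,j}$, generate all $\C[[z]]$-linear endomorphisms of $\Lambda_{0,j}$. They preserve $\Lambda_{n,j}$, so $\Lambda_{n,j}=z^{-c_j(n)}\Lambda_{0,j}$ for some integers $c_j(n)$. The bracket relation and \eqref{E:deg} give
\[
 c_j(0)=0,\qquad c_j(k)+c_j(l)\le c_j(k+l),\qquad\sum_jc_j(n)\ge nN .
\]
Taking $k=n$ and $l=-n$, we see that $\sum_jc_j(n)=nN$ for all $n$. So all these inequalities are equalities, and $c_j(n)=a_jn$ with integers $a_j$ whose sum is $N$. Since the $\cB_n$ exhaust $\cL$, every $a_j$ is positive.

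Define $Q(m)$ by \eqref{E:extreme} with these $a_j$. Then
\[
 \cL_m\oplus\dots\oplus\cL_n\subseteq H^0\big(\cF_0(Q(n)-mP)\big).
\]
For large $n-m$ both sides have the same dimension, by the Riemann--Roch theorem, so they coincide. Consequently, for large $t$,
\[
 H^0(\cF_0\otimes\xi_m)\subseteq(\cL_{-t}\oplus\dots\oplus\cL_m)\cap(\cL_{m+1}\oplus\dots\oplus\cL_t)=0 .
\]
By Lemma~\ref{L:parity}, the sequence is unobstructed.

\subsection{The upper bounds}
Let $M\le N$. If $N$ divides $g-1$ and a sequence \eqref{E:extreme} is unobstructed, Theorem~\ref{T:main} gives width $S_0$. In the remaining cases put $S=S_0$ if $N$ does not divide $g-1$, and $S=S_0+1$ if it does. We must construct a regular structure of width at most $S$.

We have $NS>N+g-1$. So we can choose $q_j(m)=a_jm+b_j$, with integers $a_j>0$ and $b_j$, such that
\begin{equation}\label{E:slack}
 \sum_ja_j=N,\qquad\sum_jb_j=N+g-1,\qquad b_j\le a_jS,\qquad b_1\le a_1S-1 .
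\end{equation}
Choose $x\in\Sigma$ such that $\cO(2x-2Q_1)$ is nontrivial. Apply Lemma~\ref{L:lattice}, with $\eps=0$, to the $\xi_m$ and to the bundles $\kappa(x-Q_1)$, where $\kappa$ runs over the theta characteristics. We obtain $\Lambda$ and $\cE$.

The bundles $\kappa(x-Q_1)$ are not theta characteristics, so $H^0(\cE\otimes\kappa(-Q_1))=0$ for all $\kappa$. If $\cE\otimes\xi_m$ is not acyclic, then $\xi_m$ is therefore a theta characteristic $\kappa$, and $H^0(\cE\otimes\kappa)$ is spanned by a section $\sigma_\kappa$ which does not vanish at $Q_1$.

We remove these sections by an elementary orthogonal modification. Identify $\Lambda$ with $\g[[z]]$. Choose $v\in\g$ with $\langle v,v\rangle=0$ and $\langle v,\sigma_\kappa(Q_1)\rangle\ne0$ for these finitely many $\kappa$. This is possible because the isotropic cone is irreducible and spans $\g$. Put
\[
 \Lambda'=\{X\in\Lambda\mid\langle v,X(0)\rangle=0\}+\C z^{-1}v .
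\]
This is a $\C[[z]]$-module with $z\Lambda\subset\Lambda'$ and $z\Lambda'\subset\Lambda$. Replacing $\Lambda$ by $\Lambda'$, we get a vector bundle $\cE'$ of degree $0$. Since $\langle v,[v,\g]\rangle=0$,
\begin{equation}\label{E:bracket}
 [\Lambda+\Lambda',\Lambda+\Lambda']\subseteq\Lambda+z^{-1}[v,\g]\subseteq z^{-1}(\Lambda\cap\Lambda').
\end{equation}

For each of these $\kappa$ the bundle $\cE'\otimes\kappa$ is acyclic. Indeed, let $\tau$ be a section, with principal part $cz^{-1}v$ at $Q_1$. The differential $\langle\sigma_\kappa,\tau\rangle$ is holomorphic outside $Q_1$, so $c=0$ by the residue theorem. Then $\tau$ is a multiple of $\sigma_\kappa$ with $\langle v,\tau(Q_1)\rangle=0$, and hence $\tau=0$.

Put $\cE_m=\cE(Q(m))$ if $\cE\otimes\xi_m$ is acyclic, and $\cE_m=\cE'(Q(m))$ otherwise. This sequence increases because $a_1\ge1$. By \eqref{E:slack} and \eqref{E:bracket}, $[\cE_k,\cE_l]\subseteq\cE_{k+l+S}$. Lemma~\ref{L:split} now gives the required regular structure. \qed

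\section{Proof of Theorem~\ref{T:generic}}\label{S:C}

\subsection{A criterion of completeness}
The following lemma is in the spirit of Tyurin's parametrization of vector bundles and of its extension to principal bundles by Wong \cite{Wo}.

\begin{lemma}\label{L:complete}
Let $h_1,\dots,h_K\in\h$ be grading elements. Assume that $g$ disjoint subfamilies of them are bases of $\h$, and that
\begin{equation}\label{E:count}
 \alpha(h_1+\dots+h_K)+\#\{s\mid\alpha(h_s)<0\}\ge g\quad\text{for every root }\alpha .
\end{equation}
Then the lattices $\Ad(x_s)\Lambda_{h_s}$ at the points $\ga_s$, where $x_s\in G$ and $\ga_s$ vary, define a complete family.
\end{lemma}

\begin{proof}
Take $x_s=1$ and general points $\ga_s$, so that $\cE$ has the form \eqref{E:split}. Varying $x_s$ moves the lattice by arbitrary constants $u\in\g$. Varying $\ga_s$ moves it by $u=-h_s/z$.

Let $\phi\in H^0(\cE\otimes\cK)$ annihilate the corresponding classes. Write $\phi_0$ and $\phi_\alpha$ for its components in \eqref{E:split}. Then $\phi_0$ is holomorphic and $\langle\phi_0(\ga_s),h_s\rangle=0$ for all $s$. The differentials $\phi_\alpha$ have no residues, and $\ord_{\ga_s}\phi_\alpha\ge\alpha(h_s)$. We must show that $\phi=0$.

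The conditions on $\phi_0$ force $\phi_0=0$ for $(\ga_s)$ in an open subset of $\Sigma^K$. This subset is nonempty. To see this, let the points belonging to each of the $g$ bases coincide. Then $\phi_0$ vanishes at $g$ points, which may be taken general.

The differentials without residues, with the poles allowed for $\phi_\alpha$, form a space of dimension
\[
 g+\sum_{\alpha(h_s)<0}\big(-\alpha(h_s)-1\big).
\]
A zero of order $n$ at a general point lowers the dimension of any such space by $n$, or makes the space zero. This is because the Wronskian of a basis is not identically zero. By \eqref{E:count}, the zeros at the points with $\alpha(h_s)>0$ therefore force $\phi_\alpha=0$.
\end{proof}

\subsection{Proof of $2^\circ$}
Let $n$ be the number of $W$-orbits of nonzero grading elements of depth at most $k$ in $\h$. Replacing the $h_s$ by $W$-conjugates does not change the family of lattices, or $\eps$ modulo $2$. So we can arrange the $h_s$ into full $W$-orbits, with at most $n|W|$ elements left over.

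Each orbit has sum zero and contains a basis of $\h$, and every root takes a negative value on it. The remaining elements contribute at least $-kn|W|$ to \eqref{E:count}. So Lemma~\ref{L:complete} applies as soon as there are $g+kn|W|$ full orbits, which is the case for large $K$.

If \eqref{E:par} holds, then Theorem~\ref{T:van} and Lemma~\ref{L:parity} show that all $\cE\otimes\xi_m$ are acyclic for very general data. Lemma~\ref{L:split} then gives the assertions. The converse is proved as in Theorem~\ref{T:main}.

\subsection{Proof of $1^\circ$}
The data of \cite{Sh1} give the lattices $\Ad(x_s)\Lambda_{h_s}$, where $x_s\in SL(3)$ and the $h_s$ are coroots of $\mathfrak{sl}(3)$. All these coroots are conjugate, so we may choose the $h_s$ among them freely. The decomposition of $G_2$ under $SL(3)$ gives $\cE=\cE_1\oplus\cE_2$, where $\cE_1$ is the adjoint bundle for $\mathfrak{sl}(3)$ and $\cE_2$ has rank $6$.

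Let $\beta_1,\beta_2,\beta_3$ be coroots of $\mathfrak{sl}(3)$ with sum zero. Divide the $h_s$ into $\lfloor K/2\rfloor\ge g$ groups. If $K$ is odd, one group is $(\beta_1,\beta_2,\beta_3)$. All other groups are pairs $(\beta_i,-\beta_i)$, distributed among $i=1,2,3$ as evenly as possible. Then $\sum_sh_s=0$, and every root of $\mathfrak{sl}(3)$ is negative on some element of each group. So \eqref{E:count} holds for $\mathfrak{sl}(3)$.

Let $m_i$ be the number of $h_s$ proportional to $\beta_i$. These numbers differ by at most $2$. If all $m_i\le g$, then $\sum_i\min(m_i,g)=K\ge2g$. Otherwise this sum is at least $g+2(g-1)\ge2g$. So we can select $2g$ of the $h_s$ with at most $g$ on each line. List them line by line, and pair the $i$-th with the $(i+g)$-th. This gives $g$ disjoint bases of $\h$.

By Lemma~\ref{L:complete}, the bundles $\cE_1$ form a complete family. For $\mathfrak{sl}(3)$ both the rank and $\eps$ are even. So for each $m$ the bundle $\cE_1\otimes\xi_m$ is acyclic for general data, by Theorem~\ref{T:van} and Lemma~\ref{L:parity}.

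When all $x_s=1$, the bundle $\cE_2$ is the sum of the $\cO(-D_\alpha)$ over the short roots $\alpha$ of $G_2$. Here $\deg D_\alpha=0$ and $\alpha(h_s)\in\{0,\pm1\}$. Moreover $\alpha(h_s)\ne0$ for at least one element of each of the $g$ bases. So for general $\ga_s$ the class of $D_\alpha$ is a general point of the Jacobian, and $\xi_m(-D_\alpha)$ has no sections. By semicontinuity, $\cE_2\otimes\xi_m$ is acyclic for general data.

Thus all $\cE\otimes\xi_m$ are acyclic for very general data, and Lemma~\ref{L:split} completes the proof. \qed

\end{document}
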